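\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dia}{\Diamond}
\newcommand{\imp}{\rightarrow}
\newcommand{\LS}{\mathbf{LS}}
\newcommand{\INS}{\mathbf{INS}}
\newcommand{\INSK}{\mathbf{INSK}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\hub}{\mathsf{hub}}
\newcommand{\Hub}{\mathrm{Hub}}

\begin{document}

\title[The range of indexed nested sequents]{The range of indexed nested sequents: geometric frame conditions and a separation from labelled sequents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{proof theory, cut-elimination, labelled sequents, indexed nested sequents, modal logic, intermediate logics}

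\begin{abstract}
Indexed nested sequent calculi with syntactic cut-elimination are known for the modal and intermediate logics given by Geach frame conditions. We extend this to the modal logic of every geometric class of frames closed under generated subframes, and show that these are exactly the logics obtainable by locally sound structural rules. For intermediate logics and extensions of S4 we cover every geometric class. We then answer Ramanayake's question whether labelled sequents are more expressive than indexed nested sequents. We construct a Sahlqvist logic that has a finite cutfree labelled calculus but no sound indexed nested sequent calculus with the subformula property. This holds for all calculi whose rules have boundedly many premises and formula patterns of bounded depth. Analytic cuts are allowed, and soundness may refer to any class of frames that determines the logic.
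\end{abstract}

\maketitle

\section{Introduction}

A calculus has the \emph{subformula property} if each theorem has a derivation built from its own subformulae. Gentzen obtained such calculi for classical and intuitionistic logic by eliminating the cut rule. For many modal logics his sequents $X\vdash Y$ carry too little structure. One then works with trees of sequents, called \emph{nested sequents}~\cite{Kas94,Bru09}, or with arbitrary graphs of sequents, called \emph{labelled sequents}. Labelled calculi with cut-elimination exist for every class of Kripke frames defined by geometric axioms~\cite{Sim94,Neg05,DycNeg12}. Fitting~\cite{Fit15} introduced a formalism that lies between the two.

\begin{defi}[indexed nested sequent]
An \emph{indexed nested sequent} (INS) is an expression $X\vdash^{a}Y,[s_1],\ldots,[s_n]$, where $X,Y$ are finite multisets of formulae, $a\in\mathbb N$ is an \emph{index}, $n\ge0$, and $s_1,\ldots,s_n$ are INS.
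\end{defi}

An INS is a tree, but nodes with the same index stand for the same world. It therefore describes a graph in which every vertex can be reached from a root.

Fitting gave cutfree INS calculi for the extensions of~$K$ by \emph{Geach axioms} $\dia^h\Box^ip\imp\Box^j\dia^kp$ with $i+k>0$. Ramanayake~\cite{Ram18} identified INS with certain labelled sequents and deduced syntactic cut-elimination. His theorem covers all Geach axioms, and also the intermediate logics given by Geach frame conditions. Marin and Stra{\ss}burger~\cite{MarStr17} gave a direct cut-elimination proof and studied intuitionistic modal logics. The last section of~\cite{Ram18} asks whether labelled calculi present some logic that has no INS calculus with the subformula property. We prove the following.

\begin{enumerate}
\item The modal logic of any geometric class of frames closed under generated subframes has an INS calculus with syntactic cut-elimination, with one structural rule for each axiom. No other logics can be obtained by locally sound structural rules (Thms.~\ref{thm-ins} and~\ref{thm-range}).
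\item For intermediate logics and extensions of S4, closure under generated subframes is not needed (Thm.~\ref{thm-int}).
\item The answer to Ramanayake's question is yes. There is a Sahlqvist logic, determined by finitely many geometric axioms, for which no sound INS calculus of finite degree has the subformula property (Thm.~\ref{thm-sep}).
\end{enumerate}

The calculi of finite degree include all those given by finitely many rule schemata, whether structural or not. By~(3), the closure hypothesis in~(1) cannot be dropped, and `geometric' cannot be replaced by `first-order definable'.

Let us relate this to earlier work. Transferring cut-elimination from a labelled calculus is the method of~\cite{GorRam12,Ram18}. The material in Sec.~\ref{sec-cut} is essentially due to Negri~\cite{Neg05,Neg09} and Dyckhoff and Negri~\cite{DycNeg12}; we include proofs because we treat equality by identifying labels. Lem.~\ref{lem-pres} is a geometric version of Feferman's preservation theorem~\cite{Fef68}, and Thm.~\ref{thm-range} is analogous to Kracht's characterisation of structural display rules~\cite{Kra96}. Labelled proofs have been translated into nested proofs for Horn conditions~\cite{LyoOst23}, and into hypersequent proofs for geometric intermediate logics~\cite{Rot11}. Lyon~\cite{Lyo23} gives nested calculi for G\"odel--Dummett logics. See~\cite{Jungle} for a survey of such translations. Limitative results for ordinary sequent rules of prescribed formats appear in~\cite{LelPat13,IemJal23}.

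\section{Preliminaries}

\subsection*{Notation}
Modal formulae are built from variables and~$\bot$ using $\land,\lor,\imp,\Box,\dia$. We put $\lnot A:=A\imp\bot$ and $\top:=\lnot\bot$. Intuitionistic formulae use $\land,\lor,\supset$, and are interpreted on preorders with upward closed valuations. The \emph{cone} of a point is the subframe or submodel that it generates. A \emph{$\C$-model} is a model on a frame from the class~$\C$, and $\Log(\C)$ is the set of formulae valid in~$\C$. For bisimulations, unravelling and Sahlqvist formulae see~\cite{BlaRijVen01}. We use Sahlqvist's theorem that an extension of~$K$ by Sahlqvist formulae is the logic of its frames.

\subsection{Geometric and forward axioms}

A \emph{geometric axiom} is a sentence
\begin{equation}\label{eq-geo}
\forall\bar x\,\bigl(P\imp\exists\bar y_1Q_1\lor\dots\lor\exists\bar y_nQ_n\bigr)\qquad(n\ge0),
\end{equation}
where $P$ and the $Q_j$ are possibly empty conjunctions of atoms $Ruv$ and $u=v$. We take $\bar x$ to be nonempty. Equalities in~$P$, and equalities involving an existential variable, can be removed by substitution, and we always do so. A \emph{geometric theory}~$T$ is a set of geometric axioms. Its class of frames is $\Mod(T)$, and $\Log(T):=\Log(\Mod(T))$.

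\begin{defi}[forward axiom]
The axiom~\eqref{eq-geo} is \emph{forward} if, for each~$j$, every variable in~$\bar y_j$ can be reached from a variable in~$\bar x$ by a directed path of $R$-atoms of~$Q_j$. A theory is forward if all its axioms are.
\end{defi}

The frame conditions of the Geach axioms are forward. So is every geometric axiom without existential quantifiers.

\subsection{Labelled sequents}

A \emph{labelled sequent}~$S$ consists of a finite nonempty set of labels, a set of edges $Rxy$ between them, and a finite set of \emph{signed formulae} $x:A^+$ or $x:A^-$. The sign $+$ marks the antecedent and $-$ the succedent. A \emph{homomorphism} of labelled sequents is a map on labels that preserves edges and signed formulae. We write $S+\psi$ for the result of adding~$\psi$ to~$S$.

A \emph{refutation} of~$S$ in a model is an edge-preserving map~$g$ from labels to points such that $A$ is true at~$g(x)$ for each $x:A^+$ in~$S$, and false at~$g(x)$ for each $x:A^-$ in~$S$. We call $S$ \emph{valid} in~$\C$ if it has no refutation in a $\C$-model.

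\begin{figure}[ht]
\begin{tabular}{l|l|l|l}
 & principal items & first premise adds & second premise adds\\ \hline
local rules & $x:(A\land B)^+$ & $x:A^+,\ x:B^+$ & \\
 & $x:(A\land B)^-$ & $x:A^-$ & $x:B^-$\\
 & $x:(A\lor B)^+$ & $x:A^+$ & $x:B^+$\\
 & $x:(A\lor B)^-$ & $x:A^-,\ x:B^-$ & \\
 & $x:(A\imp B)^+$ & $x:A^-$ & $x:B^+$\\
 & $x:(A\imp B)^-$ & $x:A^+,\ x:B^-$ & \\ \hline
fresh rules & $x:(\Box A)^-$ & $Rxv,\ v:A^-$ & \\
 & $x:(\dia A)^+$ & $Rxv,\ v:A^+$ & \\
 & $x:(A\supset B)^-$ & $Rxv,\ v:A^+,\ v:B^-$ & \\ \hline
edge rules & $x:(\Box A)^+,\ Rxy$ & $y:A^+$ & \\
 & $x:(\dia A)^-,\ Rxy$ & $y:A^-$ & \\
 & $x:(A\supset B)^+,\ Rxy$ & $y:A^-$ & $y:B^+$
\end{tabular}
\caption{The logical rules, read from conclusion to premises. The label $v$ is fresh.}\label{fig-rules}
\end{figure}

For a geometric theory~$T$, the calculus $\LS(T)$ has a modal and an intuitionistic version, which we treat together. In the intuitionistic version $T$ must contain reflexivity and transitivity.
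\begin{itemize}
\item A sequent is initial if it contains $x:\bot^+$, or both $x:p^+$ and $x:p^-$. In the intuitionistic version it is also initial if it contains $x:p^+$, $Rxy$ and $y:p^-$. These items are principal.
\item The logical rules are those of Fig.~\ref{fig-rules} for the connectives of the language. Each premise retains the whole conclusion.
\item For each $\alpha\in T$ of the form~\eqref{eq-geo} there is a rule $L(\alpha)$. It applies under any assignment of labels of the conclusion to~$\bar x$ that turns the atoms of~$P$ into edges. Its $j$th premise is formed by adding fresh labels for~$\bar y_j$, adding the $R$-atoms of~$Q_j$, and identifying labels as the equalities of~$Q_j$ prescribe.
\end{itemize}
There is an evident homomorphism from the conclusion of a rule to each premise. The rule \emph{cut}, which is not part of $\LS(T)$, infers $S$ from $S+x:A^-$ and $S+x:A^+$, where $x$ is a label of~$S$.

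\subsection{Indexed nested sequents}

The \emph{graph} $|s|$ of an INS~$s$ is the following labelled sequent. Its labels are the indices of~$s$. It contains $Rab$ if a node with index~$a$ has a child with index~$b$. It contains $a:A^+$ (resp.\ $a:A^-$) if $A$ occurs on the left (resp.\ right) of a node with index~$a$. Refutations and validity of~$s$ are those of~$|s|$. The image of a refutation lies in the cone of the image of the root index.

We read Fig.~\ref{fig-rules} as a list of INS rules as follows. A rule acts on an occurrence of its principal formula at a node~$\nu$. The label~$x$ stands for~$\nu$, the label~$y$ for a child of~$\nu$, and~$v$ for a new child of~$\nu$ with a fresh index. The principal occurrence is kept in the edge rules and deleted in the others. The initial sequents are read in the same way. There are two more rules, again described from conclusion to premise.
\begin{itemize}
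\item (fc) copies a formula to the same side of another node with the same index.
\item (sc) adds an empty child $[\,\vdash^b]$ to a node with index~$a$, if another node with index~$a$ has a child with index~$b$.
\end{itemize}
In the modal language this is Fitting's calculus $\INSK$, as presented in~\cite{Ram18}. The INS rule \emph{cut} infers~$s$ from the two INS obtained by adding~$A$ to the right and to the left of one node of~$s$.

\begin{defi}[the calculus $\INS(T)$]
Let $\alpha$ be a forward axiom~\eqref{eq-geo}. List the $R$-atoms of each~$Q_j$ so that the first argument of an atom is in~$\bar x$ or is the second argument of an earlier atom. The rule $I(\alpha)$ applies to~$s$ under any assignment of indices of~$s$ to~$\bar x$ that turns the atoms of~$P$ into edges of~$|s|$. To form the $j$th premise, assign fresh indices to~$\bar y_j$. For each listed atom $Ruv$ in turn, add a child $[\,\vdash^v]$ to a node with index~$u$. Then identify indices, throughout the sequent, as the equalities of~$Q_j$ prescribe.

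For a forward theory~$T$, the calculus $\INS(T)$ consists of the initial sequents, the logical rules, (fc), (sc) and the rules $I(\alpha)$ for $\alpha\in T$.
\end{defi}

Every formula in a premise of a rule of $\LS(T)$ or $\INS(T)$ is a subformula of a formula in its conclusion.

\begin{exa}
The axiom $\dia\dia p\land\dia\dia q\imp\dia(\dia p\land\dia q)$ corresponds to the forward condition
\[
Rxy\land Ryz\land Rxy'\land Ry'z'\imp\exists u\,(Rxu\land Ruz\land Ruz').
\]
Its rule adds $[\,\vdash^u,[\,\vdash^z],[\,\vdash^{z'}]]$ to a node with index~$x$.
\end{exa}

\section{Syntactic cut-elimination and completeness for labelled derivations}\label{sec-cut}

In this section $T$ is any geometric theory.

\begin{lem}[homomorphisms]\label{lem-hom}
Let $\pi:S\to S'$ be a homomorphism. A derivation of~$S$ in $\LS(T)$, or in $\LS(T)+\mathrm{cut}$, can be transformed into a derivation of~$S'$ in the same calculus, of no greater height.
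\end{lem}
\begin{proof}
Use induction on the derivation. Apply its last rule to~$S'$, using the $\pi$-images of the principal items, of the assignment, or of the label of the cut formula. Sending fresh labels to fresh labels, $\pi$ induces a homomorphism from each old premise to the corresponding new one. In the case of $L(\alpha)$ this is well defined because labels identified in the old premise have images that are identified in the new one.
\end{proof}

\begin{thm}\label{thm-cut}
Derivations $d^-$ of $S+x:A^-$ and $d^+$ of $S+x:A^+$ in $\LS(T)$, where $x$ is a label of~$S$, can be transformed into a derivation of~$S$ in $\LS(T)$.
\end{thm}
\begin{proof}
Use induction on the size of~$A$, with a subinduction on the sum of the heights. We may assume that $S$ contains neither $x:A^-$ nor $x:A^+$.

Suppose that $x:A^-$ is not principal in the last step of~$d^-$. The same rule then applies to~$S$. Let $S_j$ be its premises and $\pi_j:S\to S_j$ the evident homomorphisms. The premises in~$d^-$ are $S_j+\pi_j(x):A^-$. By Lem.~\ref{lem-hom}, $S_j+\pi_j(x):A^+$ has a derivation no higher than~$d^+$. The subinduction gives each~$S_j$, and the rule gives~$S$. The same argument applies to~$d^+$.

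Now let the cut formula be principal on both sides. Then $A\ne\bot$. If $A$ is a variable, we are in the intuitionistic version, and $S$ contains items $z:A^+$, $Rzx$, $Rxz'$, $z':A^-$. The rule for transitivity derives~$S$ from an initial sequent.

Let $A$ be compound. The argument of the second paragraph derives every premise of the two last rules with the cut formula deleted. If one rule is a fresh rule, the other is an edge rule that uses some $Rxy$ in~$S$, and we replace~$v$ by~$y$ using Lem.~\ref{lem-hom}. By Fig.~\ref{fig-rules}, we now have derivations of $S+\psi_1+\dots+\psi_n$ and of each $S+\bar\psi_j$. Here $n\le2$, the $\psi_j$ are signed immediate subformulae of~$A$, and the bar reverses the sign. Lem.~\ref{lem-hom} and $n$ uses of the main induction hypothesis give~$S$.
\end{proof}

\begin{thm}\label{thm-ls}
A labelled sequent is derivable in $\LS(T)$ iff it is valid in $\Mod(T)$.
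\end{thm}
\begin{proof}
In a $\Mod(T)$-model, initial sequents have no refutation, and a refutation of the conclusion of a rule yields one of a premise. This gives soundness.

Let $S_0$ be underivable. Build a chain of underivable sequents $S_0\to S_1\to\cdots$ by repeatedly applying a rule backwards and choosing an underivable premise; if no rule applies, repeat the sequent. By dovetailing, arrange that each rule application available at some stage is later performed on its image. Let $S_\infty$ be the direct limit of the chain. Any finite configuration of labels, edges and signed formulae in~$S_\infty$ is the image of one in some~$S_n$. Hence the underlying frame of~$S_\infty$ satisfies~$T$, and $S_\infty$ does not contain the principal items of an initial sequent. Also, whenever $S_\infty$ contains the principal items of a logical rule, it contains the items added by one of the premises, for some choice of~$v$.

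In the modal version make $p$ true at~$x$ iff $x:p^+$ is in~$S_\infty$. In the intuitionistic version make $p$ true at~$x$ iff $z:p^+$ and $Rzx$ are in~$S_\infty$ for some~$z$. By induction on~$A$, the formula $A$ is true at~$x$ if $x:A^+$ is in~$S_\infty$, and false at~$x$ if $x:A^-$ is in~$S_\infty$. So the map $S_0\to S_\infty$ is a refutation.
\end{proof}

\section{Maps between labelled and indexed nested calculi}

In the first two subsections $T$ is a forward theory.

\subsection{From INS to labelled sequents}

\begin{lem}\label{lem-up}
A derivation of~$s$ in $\INS(T)+\mathrm{cut}$ can be transformed into a derivation of~$|s|$ in $\LS(T)+\mathrm{cut}$.
\end{lem}
\begin{proof}
The rules (fc) and (sc) do not change the graph. For any other rule with conclusion~$s$, the corresponding labelled rule applies to~$|s|$, and its premises contain the graphs of the INS premises. Use induction and Lem.~\ref{lem-hom}.
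\end{proof}

\subsection{From labelled sequents to INS}

Some INS rules delete their principal formula, so we need to keep track of formulae that have already been decomposed. Define by induction on~$A$ when $a:A^\pm$ is \emph{settled} in an INS~$s$. It is settled if it belongs to~$|s|$. It is also settled if it is the principal formula of a local or fresh rule, and all signed formulae added by one of the premises are settled. For a fresh rule, $v$ is to be read here as some index~$b$ with $Rab$ in~$|s|$.

When a rule of $\INS(T)$ is applied backwards, a deleted formula becomes settled by the second clause. So, by induction on~$A$, settled formulae remain settled in every premise, up to the identification of indices.

\begin{lem}\label{lem-down}
Let $\pi$ map the labels of~$S$ to indices of~$s$, sending edges to edges of~$|s|$ and signed formulae to formulae settled in~$s$. A derivation of~$S$ in $\LS(T)$ can be transformed into a derivation of~$s$ in $\INS(T)$.
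\end{lem}
\begin{proof}
Use induction on the derivation of~$S$. Variables, $\bot$ and principal formulae of edge rules are settled only if they belong to~$|s|$. So if $S$ is initial, at most two uses of (fc) derive~$s$ from an initial INS. If the last rule is an edge rule, copy the principal formula by (fc), if necessary, to a node that has the required child. Then apply the INS rule and the induction hypothesis.

Suppose that the last rule is local or fresh. If the image of its principal formula belongs to~$|s|$, apply the INS rule, extend~$\pi$ by sending~$v$ to the fresh index, and use the induction hypothesis. Otherwise the image is settled by the second clause. Then $\pi$ extends to a map of the required kind from one of the labelled premises to~$s$ itself, and the induction hypothesis applies.

If the last rule is $L(\alpha)$, compose its assignment with~$\pi$ and apply $I(\alpha)$ to~$s$. As in Lem.~\ref{lem-hom}, $\pi$ induces a map of the required kind between corresponding premises.
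\end{proof}

\begin{thm}\label{thm-ins}
Let $T$ be forward. An INS is derivable in $\INS(T)$ iff it is valid in $\Mod(T)$. Every derivation in $\INS(T)+\mathrm{cut}$ can be transformed syntactically into a derivation of the same INS in $\INS(T)$.
\end{thm}
\begin{proof}
For cut-elimination, apply Lem.~\ref{lem-up}, remove the cuts from the top down by Thm.~\ref{thm-cut}, and apply Lem.~\ref{lem-down} with $\pi$ the identity. These results also show that $s$ is derivable in $\INS(T)$ iff $|s|$ is derivable in $\LS(T)$. Now use Thm.~\ref{thm-ls}.
\end{proof}

\subsection{The range of structural rules}

\begin{lem}\label{lem-pres}
Let $T$ be geometric, with $\Mod(T)$ closed under generated subframes. Each axiom of~$T$ can be replaced by a single forward axiom so that $\Mod(T)$ is unchanged.
\end{lem}
\begin{proof}
Let $\alpha\in T$ be as in~\eqref{eq-geo}. Let $\Theta$ be the set of formulae obtained from some $\exists\bar y_jQ_j$ by requiring in addition, for each $y$ in~$\bar y_j$, a path of a specified length from a specified member of~$\bar x$ to~$y$. Length~$0$ is allowed. Suppose that $\bar a$ satisfies~$P$ in a frame for~$T$. The subframe generated by~$\bar a$ satisfies~$\alpha$, so $\bar a$ satisfies a member of~$\Theta$. By compactness, $T$ entails $\alpha':=\forall\bar x(P\imp\bigvee\Theta_0)$ for a finite $\Theta_0\subseteq\Theta$. The axiom $\alpha'$ is forward and entails~$\alpha$.
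\end{proof}

The class of all frames of a modal logic is closed under generated subframes. So we obtain the following extension of the theorem for Geach logics.

\begin{cor}
Let $L$ be a Kripke complete modal logic whose frames are defined by $n$ geometric axioms. Then $L$ has a cutfree INS calculus with syntactic cut-elimination, consisting of $\INSK$ and $n$ structural rules.
\end{cor}

For the converse we need a notion of structural rule that does not refer to~\eqref{eq-geo}. An \emph{inference} is a tuple $(s_1,\dots,s_n/s_0)$ of INS, with $n\ge0$. It is \emph{structural} if all its formulae are variables and no variable has both a left and a right occurrence in it. So it may copy, move, merge or delete parts of the tree. It is \emph{locally sound} for~$\C$ if, for each refutation of~$s_0$ in a $\C$-model, some premise has a refutation in that model with the same image of the root.

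\begin{thm}\label{thm-range}
For a modal logic~$L$ the following are equivalent.
\begin{enumerate}
\item $L=\Log(T)$ for a geometric~$T$ with $\Mod(T)$ closed under generated subframes.
\item $L=\Log(T)$ for a forward~$T$.
\item There are a class~$\C$ with $\Log(\C)=L$ and a set of structural inferences, locally sound for~$\C$, such that $\INSK$ extended by their substitution instances derives $\vdash^0A$ exactly when $A\in L$.
\end{enumerate}
\end{thm}
\begin{proof}
Forward axioms are preserved by generated subframes, so (1) and (2) are equivalent by Lem.~\ref{lem-pres}. Given an application of $I(\alpha)$, replace each formula occurrence of the conclusion, and its copies in the premises, by a variable of its own. The result is structural and locally sound for $\Mod(\alpha)$. So (2) implies (3) by Thm.~\ref{thm-ins}.

Assume~(3), and let $\rho=(s_1,\dots,s_n/s_0)$ be one of the given inferences. Rename the indices so that different sequents share none. Let $\bar a_j$ list the indices of~$s_j$, let $o_j$ be its root index, and let $G_j$ be the conjunction of the edges of~$|s_j|$. Put
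\[
\alpha_\rho:=\forall\bar a_0\Bigl(G_0\imp\bigvee_{j=1}^n\exists\bar a_j\Bigl(G_j\land o_j=o_0\land\bigwedge_{b:p^\pm\in|s_j|}\ \bigvee_{a:p^\pm\in|s_0|}b=a\Bigr)\Bigr).
\]
After distributing the disjunctions this is a forward axiom, since every index of~$s_j$ is reachable from~$o_j$. Clearly $\rho$ is locally sound for every frame satisfying~$\alpha_\rho$.

Conversely, each frame in~$\C$ satisfies~$\alpha_\rho$. Let $g$ be an assignment satisfying~$G_0$. Make each left variable~$p$ true exactly at the points $g(a)$ with $a:p^+\in|s_0|$. Make each right variable~$p$ false exactly at the points $g(a)$ with $a:p^-\in|s_0|$. Then $g$ refutes~$s_0$, and local soundness supplies the witnesses.

Let $T$ consist of all the~$\alpha_\rho$. The calculus is sound for $\Mod(T)$, and $\C\subseteq\Mod(T)$. Hence $L\subseteq\Log(T)\subseteq\Log(\C)=L$.
\end{proof}

\section{Intermediate logics}

Let $T$ be any geometric theory containing reflexivity and transitivity. For an axiom $\alpha$ as in~\eqref{eq-geo}, put
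\[
\alpha^\uparrow:=\forall w\,\forall\bar x\Bigl(\bigwedge_{x\in\bar x}Rwx\land P\imp\bigvee_j\exists\bar y_j\Bigl(\bigwedge_{y\in\bar y_j}Rwy\land Q_j\Bigr)\Bigr).
\]
Let $T^\uparrow$ consist of reflexivity, transitivity and the axioms $\alpha^\uparrow$ for $\alpha\in T$. This theory is forward, and it is finite if $T$ is.

\begin{thm}\label{thm-int}
In both the intuitionistic and the modal language, $\INS(T^\uparrow)$ derives exactly the INS valid in $\Mod(T)$, and it has syntactic cut-elimination. In particular, every intermediate logic and every extension of S4 determined by a geometric class of frames has a cutfree INS calculus.
\end{thm}
\begin{proof}
A preorder satisfies $\alpha^\uparrow$ iff each of its cones satisfies~$\alpha$. Let $F\in\Mod(T)$ and let $w$ be a point of~$F$. Map $F$ onto the cone of~$w$ by fixing the cone and sending all other points to~$w$. This preserves edges, because the cone is closed under successors and $w$ sees all of it. So witnesses in~$F$ for an axiom of~$T$, with parameters in the cone, are mapped to witnesses in the cone. Thus $\Mod(T)\subseteq\Mod(T^\uparrow)$.

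Conversely, every cone of a frame in $\Mod(T^\uparrow)$ belongs to $\Mod(T)$. A refutation of an INS lies inside a cone, so the two classes validate the same INS. Apply Thm.~\ref{thm-ins}.
\end{proof}

\section{A Sahlqvist logic separating labelled from indexed nested calculi}\label{sec-sep}

We return to the modal language and allow rules of any shape.

\subsection{Calculi of finite degree}

The \emph{depth} of a formula is the greatest number of nested connectives in it. Variables and~$\bot$ have depth~$0$.

\begin{defi}[degree, soundness]
An \emph{INS calculus} is a set of inferences. Its derivations are built from their substitution instances. It has \emph{degree at most~$k$} if each inference has at most~$k$ premises and contains only formulae of depth at most~$k$. It is \emph{sound} for~$\C$ if every substitution instance of each inference preserves validity in~$\C$.
\end{defi}

There is no bound on the number of inferences, or on the number of nodes or formulae in an inference. A calculus given by finitely many rule schemata has finite degree: in each application, replace by propositional variables the formulae matched by formula metavariables and the individual members of multisets and contexts. This includes cut, rules with boxed contexts $\Box X$, rules that rearrange whole subtrees, and rules with arbitrary side conditions on indices or on the shape of the tree. Soundness here is weaker than local soundness. For example, a rule may discard the root of its conclusion or put a new root above it.

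\begin{thm}\label{thm-sep}
There is a modal logic $L^*$ with the following properties.
\begin{enumerate}
\item $L^*$ is axiomatised over~$K$ by finitely many Sahlqvist formulae.
\item $L^*=\Log(T^*)$ for a finite geometric theory~$T^*$. So $\LS(T^*)$ is a finite labelled calculus for~$L^*$ with the subformula property.
\item For each $k\ge1$ there is $\varphi_k\in L^*$ such that the following holds. Take any class~$\C$ of frames with $\Log(\C)=L^*$, and any INS calculus of degree at most~$k$ that is sound for~$\C$. Then $\vdash^0\varphi_k$ has no derivation in which each formula is a subformula of~$\varphi_k$ or shares no variable with~$\varphi_k$.
\end{enumerate}
\end{thm}

In frames for $L^*$, certain points must have a special successor. A labelled sequent can record that a point is special by attaching predecessors to it that cannot be reached from the root. We will show that an INS has no substitute for this.

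\subsection{The logic and its labelled calculus}

The \emph{height} of a point is the supremum of the lengths of the paths that start at it. A \emph{dead end} is a point of height~$0$. A \emph{hub} is a point of height at least~$3$ that sees a dead end. Having height~$n$ and being a hub are expressed by the variable-free formulae
\[
\h_n:=\dia^n\top\land\Box^{n+1}\bot,\qquad\qquad\hub:=\dia^3\top\land\dia\h_0 .
\]
Let $L^*$ extend~$K$ by the following Sahlqvist formulae. Each is followed by its frame condition.
\begin{enumerate}
\item[(F1)] $\Box^5\bot\land\Box\lnot\hub\land(\hub\imp\h_3\land\Box\lnot\h_1)$.\\
All heights are at most~$4$. A hub has height~$3$, no predecessor, and no successor of height~$1$.
\item[(F2)] $(\h_1\lor(\dia^3\top\land\lnot\hub))\land\dia p\imp\Box p$.\\
A point of height~$1$, or a non-hub of height at least~$3$, has exactly one successor.
\item[(F3)] $\h_2\land\dia(\h_1\land p)\imp\Box(\lnot\h_1\lor p)$.\\
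A point of height~$2$ has exactly one successor of height~$1$.
\item[(F4)] $\h_2\land\dia\dia p\imp\dia p$.\\
A point of height~$2$ sees every point that it reaches in two steps.
\item[(F5)] $\hub\land\dia(\h_0\land p)\imp\Box^3p$.\\
A hub~$x$ sees exactly one dead end~$e(x)$, and every path of length~$3$ from~$x$ ends in~$e(x)$.
\item[(F6)] $\hub\land\dia\dia(\h_1\land p)\land\dia\dia(\h_0\land q)\imp\dia(\dia p\land\dia q)$.\\
If a hub reaches a point of height~$1$ and a dead end, each in two steps, then one of its successors sees both.
\item[(F7)] $\hub\land\dia(\h_0\land p)\imp\dia(\h_2\land\Box(\lnot\h_0\lor p))$.\\
A hub~$x$ has a successor of height~$2$ that sees no dead end other than~$e(x)$.
\end{enumerate}

\begin{lem}\label{lem-geo}
$L^*=\Log(T^*)$ for a finite geometric theory~$T^*$.
\end{lem}
\begin{proof}
Let $H_n(x)$ say that a path of length~$n$ starts at~$x$, and put
\[
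\Hub(x):=\exists y\,\exists c\,\exists e\,(Rxy\land Ryc\land Rce\land Rxe).
\]
These formulae are existential positive. Let (F1$'$)--(F6$'$) be the frame conditions (F1)--(F6) with `hub' read as $\Hub$.

The two lists define the same frames, and in these frames the hubs are exactly the points satisfying $\Hub$. Indeed, under (F1)--(F6) a hub satisfies $\Hub$ by~(F5). A point satisfying $\Hub$ has height at least~$3$ and two successors of different heights, so it is a hub by~(F2). Under (F1$'$)--(F6$'$), a point satisfying $\Hub$ has height~$3$, so the witness~$e$ is a dead end and the point is a hub. A hub has two distinct successors, so it satisfies $\Hub$ by~(F2$'$).

Each primed condition is a conjunction of sentences $\forall\bar x(\zeta\imp\eta)$, where $\eta$ is existential positive and $\zeta$ is a Boolean combination of existential positive formulae. Such a sentence is equivalent to finitely many geometric axioms: put $\zeta$ in disjunctive normal form and move the negated conjuncts to the right. Let $T^*$ consist of these axioms together with the geometric forms of
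\begin{align}
&\Hub(x)\imp\exists y\,\exists u\,\exists v\,(Rxy\land H_2(y)\land Ruv\land Rvy),\tag{G1}\\
&\Hub(x)\land Rxy\land Ruv\land Rvy\land Ryz\imp H_1(z)\lor Rxz.\tag{G2}
\end{align}
Together with (F5), the axioms (G1) and (G2) imply~(F7). So $L^*\subseteq\Log(T^*)$.

For the converse, by Sahlqvist's theorem it suffices to show that each rooted frame~$F$ for~$L^*$ is a generated subframe of a frame for~$T^*$. By~(F1), only the root can be a hub. If it is not a hub, then $F$ satisfies~$T^*$. If it is, choose a successor~$y$ as in~(F7), and add two new points $u,v$ with the edges $Ruv$ and $Rvy$. They are non-hubs of heights $4$ and~$3$, so (F1)--(F6) still hold. The point~$y$ witnesses~(G1). It is the only point of height~$2$ at the end of a path of length~$2$, so (G2) holds too.
\end{proof}

This proves parts (1) and~(2) of Thm.~\ref{thm-sep}. For part~(3), fix~$k\ge1$ and a class~$\C$ with $\Log(\C)=L^*$. Every frame in~$\C$ satisfies (F1)--(F7).

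\subsection{The test formula and a finite model}

Choose $n$ with $m:=2^n>4k$, and write $[m]=\{1,\dots,m\}$. Take variables $q_1,\dots,q_n,r$. Let $\gamma_1,\dots,\gamma_m$ list the conjunctions $\pm q_1\land\dots\land\pm q_n$ of literals. For $l\in[m]$ define
\[
\beta_l:=r\lor(\h_1\land\gamma_l),\qquad D_l:=\h_2\land\Box\beta_l,\qquad E_l:=(\cdots(D_l\land\top)\land\cdots)\land\top,
\]
where $k$ conjuncts $\top$ are appended in~$E_l$. Put
\[
\Psi:=E_1\lor\dots\lor E_m,\qquad\qquad\varphi_k:=\hub\land\dia(\h_0\land r)\imp\dia\Psi .
\]
The shape of $\dia\Psi$ is borrowed from the McKinsey--Lemmon axioms (see~\cite{GolHod07}).

We have $\varphi_k\in L^*$. Indeed, suppose that $r$ holds at $e(x)$ for a hub~$x$, and take a successor~$y$ as in~(F7). By~(F3), $y$ has exactly one successor that is not a dead end. This successor satisfies some~$\gamma_l$, so $y$ satisfies~$D_l$.

Let $\Sigma$ consist of the subformulae of~$\varphi_k$ and the formulae that contain none of $q_1,\dots,q_n,r$. Every member of~$\Sigma$ is a Boolean combination of formulae of the latter sort, variables, and the formulae
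\begin{equation}\label{eq-modal}
\dia(\h_0\land r),\qquad\Box\beta_1,\ \dots,\ \Box\beta_m,\qquad\dia\Psi .
\end{equation}

Call a model \emph{normal} if its frame satisfies (F1)--(F6), the variables $q_1,\dots,q_n$ hold only at points of height~$1$, the variable~$r$ holds only at dead ends, and all other variables hold nowhere. Let $\tau$ be the substitution that sends $q_j$ to $q_j\land\h_1$, sends $r$ to $r\land\h_0$, and sends all other variables to~$\bot$. Evaluating $\tau A$ in a $\C$-model is the same as evaluating~$A$ in an associated normal model on the same frame, and a normal model is associated with itself. Hence
\begin{equation}\label{eq-tau}
\text{$\tau s$ is valid in $\C$ iff $s$ has no refutation in a normal $\C$-model.}
\end{equation}

The \emph{kind} of a point consists of its height and whether it is a hub. By (F1), (F2) and~(F4), the kind of a point determines the set of kinds of its successors. So in normal models, the truth value of a formula without $q_1,\dots,q_n,r$ depends only on the kind of the point.

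Let $U$ be the following normal model, where $l\in[m]$ and $\Lambda\subseteq[m]$.
\[
\begin{array}{l|l|l|l}
\text{point}&\text{height}&\text{successors}&\text{valuation}\\ \hline
e,\ e'&0&\text{none}&\text{$r$ true at $e$, false at $e'$}\\
c_l&1&e&\gamma_l\text{ true}\\
a_l&2&c_l,\ e&\\
b_l&2&c_l,\ e,\ e'&\\
v_l&3&b_l&\\
u_l&4&v_l&\\
x_\Lambda&3\text{ (hub)}&e,\ \text{all }b_l,\ \text{all $a_l$ with }l\in\Lambda&
\end{array}
\]
In~$U$ the formula $D_l$ holds only at~$a_l$. So $\varphi_k$ fails at~$x_\emptyset$. The cone of every other point satisfies (F7), and so is a frame for~$L^*$.

The next lemma shows that, however $\C$ is chosen, it contains all the configurations of edges found in these cones.

\begin{lem}[lifting]\label{lem-lift}
If an INS has a refutation in~$U$ that sends its root to a point $w\ne x_\emptyset$, then it has a refutation in a normal $\C$-model.
\end{lem}
\begin{proof}
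The cone of~$w$ is finite and acyclic. So there is a formula~$\chi$ in $q_1,\dots,q_n,r$ that characterises~$w$ up to bisimulation for these variables. The formula $\tau\chi$ holds at~$w$, whose cone is a frame for~$L^*$. As $\Log(\C)=L^*$, it is satisfiable in~$\C$. Hence $w$ is bisimilar to a point~$w^*$ of a normal $\C$-model. It suffices to extend $w\mapsto w^*$ to an edge-preserving map $z\mapsto z^*$ on the cone of~$w$, with $z^*$ bisimilar to~$z$.

Suppose that $w$ is not a hub. Its cone becomes a tree when we omit the edge to~$e$ from its point of height~$2$, if there is such a point. Lift this tree along the bisimulation. The omitted edge is preserved by~(F4).

Suppose that $w=x_\Lambda$. Put $e^*:=e(w^*)$. Let $e'^*$ be a point bisimilar to~$e'$ and reached from~$w^*$ in two steps. For each~$l$, choose a successor~$y_l$ of~$w^*$ that is bisimilar to~$a_l$ if $l\in\Lambda$, and to~$b_l$ otherwise. Let $c_l^*$ be the successor of~$y_l$ of height~$1$, and put $a_l^*:=y_l$ for $l\in\Lambda$. By~(F6), some successor~$b_l^*$ of~$w^*$ sees both $c_l^*$ and~$e'^*$. It is bisimilar to a successor of~$x_\Lambda$, and this can only be~$b_l$. Finally, each $c_l^*$ sees~$e^*$ by~(F5), and so each $a_l^*$ and $b_l^*$ sees~$e^*$ by~(F4).
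\end{proof}

\subsection{Altering one subformula}

For $i\in[m]$, let $B^i$ be the result of replacing $D_i$ by~$\bot$ in the formula~$B$. Given a substitution~$\sigma$, define $\sigma_i$ by $\sigma_i(p):=(\sigma p)^i$. If $\sigma$ gives an instance of an inference, then $\sigma_i$ gives another, and we compare the two.

A point of a normal model that satisfies~$D_i$ is called an \emph{$i$-point}. By~(F4), it is bisimilar to~$a_i$. With $\sigma$ fixed, say that a formula $\theta$ \emph{pins}~$i$ if $\sigma\theta=\Box\beta_i$ or $\sigma_i\theta\neq(\sigma\theta)^i$.

\begin{lem}\label{lem-read}
Let $\theta$ have depth at most~$k$, and let $\sigma\theta\in\Sigma$. All points below belong to normal models.
\begin{enumerate}
\item[(a)] If $\theta$ pins~$i$, then $\sigma_j\theta=\sigma\theta$ for all~$j$. Moreover, this formula is true at~$a_i$ and implies~$\Box\beta_i$.
\item[(b)] If $\theta$ does not pin~$i$, then $\sigma_i\theta$ has the same value at~$a_i$ as $\sigma\theta$ has at~$b_i$.
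\item[(c)] If the cone of~$w$ has no $i$-point, then $\sigma_i\theta$ and $\sigma\theta$ have the same value at~$w$.
\item[(d)] Let $w,z$ be points of the same kind and of height at least~$3$ that agree on $\dia(\h_0\land r)$. If $\dia\Psi^i$ has the same value at~$w$ as $\dia\Psi$ has at~$z$, then $\sigma_i\theta$ has the same value at~$w$ as $\sigma\theta$ has at~$z$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) This is clear if $\sigma\theta=\Box\beta_i$, so let $\sigma_i\theta\ne(\sigma\theta)^i$. The formula $D_i$ occurs at most once in any member of~$\Sigma$. It must occur in $\sigma\theta$, and not inside a formula substituted for a variable. So its main connective belongs to~$\theta$, and fewer than~$k$ connectives lie above it. Hence $\sigma\theta$ is a subformula of~$E_i$ containing~$D_i$, and is equivalent to~$D_i$. None of the substituted formulae contains any~$D_j$, so $\sigma_j\theta=\sigma\theta$.

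(b) We compare $B^i$ at~$a_i$ with $B$ at~$b_i$, where $B=\sigma\theta\ne\Box\beta_i$. The two points have the same kind and satisfy no variable. They agree on all the formulae in~\eqref{eq-modal} except~$\Box\beta_i$, and both falsify $\dia\Psi$ and $\dia\Psi^i$. The formula $\Box\beta_i$ occurs in~$B$ only within~$D_i$. Finally, $D_i$ is false at~$b_i$ and is replaced by~$\bot$ in~$B^i$.

(c) The formula $D_i$ is equivalent to~$\bot$ throughout the cone.

(d) Both points have a successor of height at least~$2$, which falsifies every~$\beta_l$. So all variables, all $\Box\beta_l$ and all~$D_l$ are false at both points. If $\theta$ pins~$i$, both values are false by~(a). Otherwise $\sigma_i\theta=(\sigma\theta)^i$, and the claim follows from the description of~$\Sigma$ at~\eqref{eq-modal}.
\end{proof}

The main step is that a single premise is sensitive to only a few of the alterations, however large it is.

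\begin{lem}\label{lem-key}
Let $s$ be an INS whose formulae have depth at most~$k$ and are sent into~$\Sigma$ by~$\sigma$. Suppose that $\sigma s$ is valid in~$\C$ and has no refutation in~$U$. Then there are at most four $i\in[m]$ such that $\sigma_is$ has a refutation in a normal $\C$-model.
\end{lem}
\begin{proof}
If a refutation of $\sigma_is$ in a normal $\C$-model sends the root to~$w$, then the cone of~$w$ contains an $i$-point. Otherwise it would also refute~$\sigma s$, by Lem.~\ref{lem-read}(c). So $w$ has one of four kinds: height~$2$, non-hub of height~$3$, height~$4$, or hub.

Suppose that there are five such values. Then there are $i\ne j$ and refutations $g$ of~$\sigma_is$ and $g'$ of~$\sigma_js$ that send the root to points $w$ and~$w'$ of the same kind. The cone of~$w$ contains an $i$-point, and the cone of~$w'$ contains a $j$-point. We reach a contradiction by building a refutation $g^*$ of~$\sigma s$ in~$U$.

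Call an index~$t$ \emph{pinned} if $g(t)$ is an $i$-point and some formula~$\theta$ at~$t$ pins~$i$. By Lem.~\ref{lem-read}(a), $\sigma_i\theta$ is then true at~$g(t)$, so $\theta$ has sign~$+$. Therefore $\sigma_j\theta$ is true at~$g'(t)$, and
\begin{equation}\label{eq-pin}
\text{if $t$ is pinned, then $\Box\beta_i$ holds at $g'(t)$.}
\end{equation}

\emph{Case 1: $w$ and $w'$ are not hubs.} By (F1) and~(F2), each of the two cones has exactly one point of height~$2$, and it lies at the same distance from the root in both. These points are an $i$-point and a $j$-point respectively. Every index is reachable from the root, so if $g(t)$ has height~$2$, then $g'(t)$ does too. A $j$-point falsifies $\Box\beta_i$, so by~\eqref{eq-pin} no index is pinned.

Let $g^*(t)$ be $e$, $c_i$, $b_i$, $v_i$ or~$u_i$ according as $g(t)$ has height $0$, $1$, $2$, $3$ or~$4$. This preserves edges. At heights $0$ and~$1$, the point $g(t)$ is bisimilar to~$g^*(t)$, so the formulae at~$t$ take the required values by Lem.~\ref{lem-read}(c). At height~$2$ use Lem.~\ref{lem-read}(b). At heights $3$ and~$4$ use Lem.~\ref{lem-read}(d): the formula $\dia(\h_0\land r)$ fails at both points, $\dia\Psi^i$ fails at~$g(t)$, and $\dia\Psi$ fails at~$g^*(t)$.

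\emph{Case 2: $w$ and $w'$ are hubs.} By (F1), (F4) and~(F5), every point of height $1$ or~$2$ in the cone of~$w$ sees~$e(w)$. One of these is an $i$-point, so $r$ holds at~$e(w)$. It follows that every point of the cone other than~$w$ is bisimilar to exactly one of the points $e,e',c_l,a_l,b_l$. Call this its \emph{type}. Taking types preserves edges, and the successors of~$w$ have types among $e,a_l,b_l$. The same holds for~$w'$. Only the root index is sent to~$w$ or to~$w'$, and it has no incoming edge.

For an index~$t$ other than the root, define $g^*(t)$ as follows.
\begin{itemize}
\item If $g(t)$ is not an $i$-point, let $g^*(t)$ be its type. The formulae at~$t$ take the required values by Lem.~\ref{lem-read}(c).
\item If $g(t)$ is an $i$-point and $t$ is not pinned, let $g^*(t):=b_i$. Here we use Lem.~\ref{lem-read}(b).
\item If $t$ is pinned, let $g^*(t)$ be the type of~$g'(t)$. Since $g(t)$ has height~$2$, the only edge into~$t$ comes from the root. So $g'(t)$ is a successor of~$w'$, and by~\eqref{eq-pin} its type is $a_i$ or~$e$. Its cone has no $j$-point, so we can use Lem.~\ref{lem-read}(c) for $g'$ and~$j$.
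\end{itemize}
Consider an edge from $t$ to~$t'$, where $t$ is not the root. Then $g(t')$ has height at most~$1$, so $t'$ falls under the first clause. If $t$ does too, the edge is preserved. Otherwise $g^*(t')$ is $c_i$ or~$e$. Also $g'(t)$ is not a dead end, so $g^*(t)$ is $a_i$ or~$b_i$. Again the edge is preserved.

It remains to place the root. The formula $\dia(\h_0\land r)$ holds at~$w$, at~$w'$ and at every~$x_\Lambda$. If $\dia\Psi^i$ holds at~$w$ or $\dia\Psi^j$ holds at~$w'$, send the root to~$x_{[m]}$. This point sees $e$ and all $a_l,b_l$, and satisfies~$\dia\Psi$. So Lem.~\ref{lem-read}(d) applies, to~$w$ or to~$w'$ as appropriate.

Otherwise, $w$ sees no $l$-point with $l\ne i$, and $w'$ sees no $i$-point. Then $g^*$ takes none of the values~$a_l$. Send the root to~$x_\emptyset$. All edges are preserved, $\dia\Psi$ fails at~$x_\emptyset$, and Lem.~\ref{lem-read}(d) applies to~$w$.
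\end{proof}

\subsection{Proof of the separation}

\begin{proof}[Proof of Thm.~\ref{thm-sep}(3)]
Suppose that a calculus of degree at most~$k$, sound for~$\C$, derives $\vdash^0\varphi_k$ using only formulae from~$\Sigma$. Every INS in the derivation is valid in~$\C$. The endsequent has a refutation in~$U$. So there is a step whose conclusion has a refutation~$g$ in~$U$ while none of its premises has one. This step is the instance of an inference $(s_1,\dots,s_d/s_0)$ under a substitution~$\sigma$, with $d\le k$.

Since $m>4k$, Lem.~\ref{lem-key} gives an~$i$ such that none of $\sigma_is_1,\dots,\sigma_is_d$ has a refutation in a normal $\C$-model. By~\eqref{eq-tau}, the sequents $\tau\sigma_is_1,\dots,\tau\sigma_is_d$ are valid in~$\C$. By soundness, so is $\tau\sigma_is_0$. Hence $\sigma_is_0$ has no refutation in a normal $\C$-model.

On the other hand, $\sigma s_0$ is valid in~$\C$, so by Lem.~\ref{lem-lift} the refutation~$g$ sends the root to~$x_\emptyset$. Change the image of the root to~$x_{\{i\}}$. Edges are still preserved. The images of the other indices have no $i$-point in their cones. Also $\dia\Psi^i$ fails at~$x_{\{i\}}$, just as $\dia\Psi$ fails at~$x_\emptyset$. By Lem.~\ref{lem-read}(c) and~(d), the new map refutes~$\sigma_is_0$ in~$U$. By Lem.~\ref{lem-lift}, $\sigma_is_0$ has a refutation in a normal $\C$-model. This is a contradiction.
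\end{proof}

\begin{rem}
None of the restrictions on calculi in Thm.~\ref{thm-sep}(3) can be omitted, because without any one of them the question becomes trivial.
\begin{itemize}
\item Without the bound on depth, take all theorems as initial sequents.
\item Without the bound on premises, let $A$ be a theorem and take a variable~$p_B$ for each subformula~$B$. For $B$ not a variable, let $B'$ be $B$ with each immediate subformula~$C$ replaced by~$p_C$. The inference from all the sequents $p_B\vdash^0B'$ and $B'\vdash^0p_B$ to $\vdash^0p_A$ is sound, and its formulae have depth at most~$1$. One of its instances derives $\vdash^0A$ from identities $B\vdash^0B$.
\item Without soundness, copy $\LS(T^*)$ into INS notation by hanging all labels under a dummy root. The outermost brackets then no longer denote accessibility.
\end{itemize}
\end{rem}

\section{Conclusion and Future work}

The INS calculi for Geach logics belong to a larger family. Locally sound structural rules capture exactly the logics of geometric classes closed under generated subframes, and over preorders they capture the logics of all geometric classes. For modal logics in general, requiring sequents to be rooted loses expressive power. The loss occurs already for a Sahlqvist logic, and neither analytic cuts nor sound logical rules of finite degree repair it.

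Two questions remain open here. The proof of Thm.~\ref{thm-int} uses both reflexivity and transitivity, and we do not know whether Thm.~\ref{thm-sep} has an analogue among the extensions of~K4, or among those of~KT. The second concerns the weaker form of the subformula property mentioned in~\cite{Ram18}, in which the formulae of a derivation need only lie in a finite set computable from the end formula. Thm.~\ref{thm-sep} allows arbitrary variable-free formulae in derivations, but it does not cover this weaker form in full. To obtain a separation for that form, it would suffice to find a finite geometric theory whose logic has no sound and complete INS calculus of finite degree, even with unrestricted cut.

\end{document}
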